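\documentclass[11pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\inr}{\operatorname{int}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\mudim}{\operatorname{\mu dim}}
\newcommand{\eps}{\epsilon}
\newcommand{\es}{\emptyset}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subset}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Metric dimension, Kat\v{e}tov's inequality, and two problems of
Nagami and Roberts}
\author{Claude}
\date{Autonomous unpublished manuscript}

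\maketitle


\section{Introduction}

The covering dimension of a compact metric space can be computed from
coverings of small mesh, or from partitions between sets at positive distance.
Without compactness these procedures may give smaller numbers, which depend on
the metric. The first leads to Alexandroff's metric dimension $\mudim$.
Sitnikov~\cite{Sit} found a subset of $\R^3$ with $\mudim = 1$ and $\dim = 2$,
and Kat\v{e}tov~\cite{Kat} proved that $\dim \le 2\mudim$ for every metric
space. The second leads to two invariants $d_2$ and $d_3$, due to Nagami and
Roberts~\cite{NR1,NR2}, who showed that
\begin{equation} \label{eq:chain}
d_2 \le d_3 \le \mudim \le \dim.
\end{equation}
In~\cite{NR2} they asked whether Kat\v{e}tov's inequality remains true with
$d_2$ in place of $\mudim$, and whether $d_3$ can differ from $\mudim$.
We answer both questions in the affirmative. We also show that~(\ref{eq:chain})
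and $\dim \le 2d_2$ are the only relations among the four invariants.

Here are the definitions. Let $(X,\rho)$ be a non-empty metric space.
An indexed family of subsets of $X$ has \emph{multiplicity} at most $n$ if no
point lies in more than $n$ of its members, and it is \emph{$s$-bounded} if all
members have diameter at most $s$. By a \emph{pair} in $X$ we always mean a pair
$(A,B)$ of disjoint closed sets. We call it \emph{distant} if $\rho(A,B) > 0$,
distances to the empty set being infinite. A \emph{partition} for $(A,B)$ is a
closed set whose complement is the union of two disjoint open sets containing
$A$ and $B$, respectively. It is classical that $\dim X \le n$ if and only if
any $n+1$ pairs in $X$ have partitions with empty intersection,
see~\cite[Sect.~3.2]{Eng}.

\begin{Def} \label{Def:dims}
Each of the following numbers is the least integer $n \ge 0$ with the stated
property, or $\infty$ if there is no such integer.
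\begin{enumerate}
\item[(1)]
$d_2(X,\rho)$: any $n+1$ distant pairs in $X$ have partitions with empty
intersection.
\item[(2)]
$d_3(X,\rho)$: every finite family of distant pairs in $X$ has a family of
partitions with multiplicity at most $n$.
\item[(3)]
$\mudim(X,\rho)$: for every $s > 0$ there is an $s$-bounded open covering of
$X$ with multiplicity at most $n+1$.
\end{enumerate}
The quadruple $(d_2,d_3,\mudim,\dim)$ is called the \emph{type} of $(X,\rho)$.
\end{Def}

Descriptions of $d_2$ and $d_3$ by finite coverings with a positive Lebesgue
number were given by Smith~\cite{Sm}. Nagami and Roberts~\cite{NR2} proved that
$d_3 = \mudim$ for totally bounded spaces. In section~2 we note that the same
holds for spaces of finite Nagata dimension, using the colored coverings of
Lang and Schlichenmaier~\cite{LS}.

Section~3 settles the first question. Hodel~\cite{Ho} had improved
Kat\v{e}tov's inequality to $\dim \le 2d_3$, and this is the best earlier
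result in that direction known to us.

\begin{Thm} \label{Thm:katetov}
Every metric space $(X,\rho)$ satisfies $\dim X \le 2\,d_2(X,\rho)$.
\end{Thm}

No separability is assumed. Section~4 prepares the examples. As
in~\cite{Sit,NR1,NR2}, they are obtained by deleting countably many closed sets
from a manifold, and we give a criterion for a cohomology class to survive the
deletion.

The examples are constructed in section~5. The next theorem answers the second
question. By Kat\v{e}tov's inequality in Hodel's form, the gap is as large as
possible.

\begin{Thm} \label{Thm:gap}
Let $k \ge 1$ and $n = \lceil k/2 \rceil$. There is a separable metrizable space
$X$ with two compatible metrics $\rho_1,\rho_2$ such that $(X,\rho_1)$ has type
$(n,n,n,k)$ and $(X,\rho_2)$ has type $(n,n,k,k)$. In particular,
$d_3(X,\rho_2) < \mudim(X,\rho_2)$ if $k \ge 2$.
\end{Thm}

The space $(X,\rho_1)$ is a variant of Sitnikov's example, and only $\rho_2$
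is new. We take $X \sub S^k \times \R$ and place the cylinder in Hilbert space
so that its cross sections approximate every great $k$-sphere of an
infinite-dimensional unit sphere. By a theorem of Milman~\cite{Mil}, any finite
collection of Lipschitz functions is then almost constant on infinitely many
cross sections. This allows us to construct partitions on one compact piece of
the cylinder at a time.

An example with $d_2 < d_3$ was given in~\cite{NR2}. Using the projective
space $\RP^{2k}$, we show that this gap, too, can be as large as
Theorem~\ref{Thm:katetov} permits (Proposition~\ref{Pro:projective}). In
particular, there is a bounded subset of a euclidean space with $d_2 = 1$ and
$d_3 = 2$. Together these results determine all types.

\begin{Thm} \label{Thm:types}
A quadruple $(n_1,n_2,n_3,n_4)$ of nonnegative integers is the type of a metric
space if and only if
\[
n_1 \le n_2 \le n_3 \le n_4 \le 2n_1.
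\]
The space can always be chosen separable. It can be chosen with finite Nagata
dimension if and only if $n_2 = n_3$, and then it can be taken to be a bounded
subset of a euclidean space.
\end{Thm}

By~(\ref{eq:chain}) and Theorem~\ref{Thm:katetov}, the only type with an
infinite entry is $(\infty,\infty,\infty,\infty)$.


\section{Basic properties}

We shall work with functions instead of partitions. A continuous function
$u \colon X \to \R$ \emph{separates} the pair $(A,B)$ if $u < 0$ on $A$ and
$u > 0$ on $B$. Its zero set is then a partition for $(A,B)$. Every partition
$L$ arises in this way: if $X \sm L = V \cup W$ with disjoint open sets
$V \supset A$ and $W \supset B$, take
\[
u = \min\{1,\rho(\cdot,X \sm W)\} - \min\{1,\rho(\cdot,X \sm V)\}.
\]

\begin{Lem} \label{Lem:extend}
Let $(A,B)$ be a pair in a metric space $X$, and let $Z \sub X$ be closed.
Every function $w \colon Z \to \R$ separating $(A \cap Z,B \cap Z)$ extends to a
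function $u \colon X \to \R$ separating $(A,B)$.
\end{Lem}

\begin{proof}
Let $\bar w$ be a continuous extension of $w$ to $X$, and let $u_0$ be any
function separating $(A,B)$. The closed set
$(A \cap \{\bar w \ge 0\}) \cup (B \cap \{\bar w \le 0\})$ misses $Z$.
Choose a continuous $\chi \colon X \to [0,1]$ that is $0$ on this set and $1$
on $Z$, and put $u := \chi \bar w + (1-\chi)u_0$.
\end{proof}

In a compact metric space all pairs are distant, so the four invariants
coincide. If a metric space is the union of finitely many subspaces at positive
distance from each other, then each invariant is the maximum of its values on
these subspaces, since partitions and coverings can be chosen separately on
each of them.

A metric space has \emph{finite Nagata dimension} if there are constants $l$
and $c$ such that, for every $s > 0$, it has a $cs$-bounded covering with the
property that no set of diameter at most $s$ meets more than $l+1$ members.
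By~\cite[Prop.~2.5]{LS}, after enlarging $c$, the covering can be chosen of the
form $\cB_0 \cup \dots \cup \cB_l$, where distinct members of the same $\cB_i$
have distance at least $s$. Subsets of euclidean spaces have finite Nagata
dimension~\cite[Lemma~2.3]{LS}. The following is a variant of the result
of~\cite{NR2} on totally bounded spaces.

\begin{Pro} \label{Pro:nagata}
If $(X,\rho)$ has finite Nagata dimension, then $d_3(X,\rho) = \mudim(X,\rho)$.
\end{Pro}

\begin{proof}
Suppose that $d_3(X,\rho) = n < \infty$. Given $s > 0$, take
$\cB_0,\dots,\cB_l$ as above. Let $A_i$ be the closure of $\bigcup \cB_i$, and
let $B_i := \{\rho(\cdot,A_i) \ge s/3\}$. Choose functions $u_i$ separating the
distant pairs $(A_i,B_i)$ such that at most $n$ of them vanish at any point.
The closed sets
\[
C_i := \{u_i \le 0\} \cap \bigcap_{j < i} \{u_j \ge 0\}, \qquad i = 0,\dots,l,
\]
cover $X$. If $x \in C_{i_0} \cap \dots \cap C_{i_r}$ with $i_0 < \dots < i_r$,
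then $u_{i_0},\dots,u_{i_{r-1}}$ vanish at $x$, so $r \le n$. A finite closed
family in a normal space can be enlarged to an open family without increasing
the multiplicity~\cite[Sect.~3.1]{Eng}. Hence there are open sets $U_i$ with
$C_i \sub U_i \sub X \sm B_i$ and multiplicity at most $n+1$. Each $U_i$ is the
disjoint union of its intersections with the open $s/3$-neighborhoods of the
members of $\cB_i$. These intersections form a $(c+1)s$-bounded open covering
with multiplicity at most $n+1$. Thus $\mudim(X,\rho) \le n$,
and~(\ref{eq:chain}) gives equality.
\end{proof}


\section{Kat\v{e}tov's inequality}

Given finitely many pairs, we divide the space into layers on which the pairs
are distant. This is the usual first step of a Whitney decomposition,
compare~\cite[Sect.~5]{LS}. Treating even and odd layers independently would
give $\dim X \le 2d_2 + 1$. To remove the extra unit, we let the two sides of a
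layer serve as one of the pairs in the definition of $d_2$.

\begin{proof}[Proof of Theorem~\ref{Thm:katetov}]
Suppose that $d_2(X,\rho) = n < \infty$, and let $(A_i,B_i)$,
$i = 1,\dots,2n+1$, be pairs in $X$. We construct separating functions
$u_1,\dots,u_{2n+1}$ without a common zero. The function
\[
\phi(x) := \min\Bigl\{1,\,\min_i \bigl(\rho(x,A_i) + \rho(x,B_i)\bigr)\Bigr\}
\]
is positive and $2$-Lipschitz. Put $\psi := 1/\phi$, and
$X_j := \{\psi \le j+1\}$ for $j = 1,2,\dots$. If $x \in A_i$, then
$\rho(x,B_i) \ge \phi(x)$. Therefore all the pairs
\[
P^j_i := (A_i \cap X_j,\,B_i \cap X_j)
\]
are distant. As $\phi$ is Lipschitz, so are the pairs
\[
Q^j := \bigl(\{\psi \le j - \tfrac14\},\,\{\psi \ge j + \tfrac14\}\bigr).
\]

For each $j$, choose functions $u^j_1,\dots,u^j_n,v^j$ on $X$ that separate
$P^j_1,\dots,P^j_n,Q^j$ and have no common zero. Let $(\lambda_j)_{j \ge 1}$ be
a continuous partition of unity on $[1,\infty)$ such that $\lambda_j(t) = 1$ for
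$|t-j| \le \frac14$ and $\lambda_j(t) = 0$ for $|t-j| \ge 1$. Define
\[
u_i := \sum_{j \ge 1} (\lambda_j \circ \psi)\,u^j_i, \qquad i = 1,\dots,n.
\]
The sum is locally finite, and its $j$th term vanishes outside $X_j$. It
follows that $u_i$ separates $(A_i,B_i)$.

Let $Z$ be the set of common zeros of $u_1,\dots,u_n$ (so $Z = X$ if $n = 0$).
If $v^j(x) = 0$, then $|\psi(x) - j| < \frac14$, hence $u_i(x) = u^j_i(x)$ for
all $i \le n$, and so $x \notin Z$. Consequently the set
\[
Z_j := Z \cap \{v^j < 0\}
\]
is both open and closed in $Z$. From
\[
Z \cap \{\psi \le j - \tfrac14\} \sub Z_j \sub Z \cap \{\psi < j + \tfrac14\}
\]
we see that the $Z_j$ increase to $Z$ and that $Z_j \sub X_j$. With
$Z_0 := \es$, the sets $Z_j \sm Z_{j-1}$ therefore form a decomposition of $Z$
into relatively open sets.

Now choose, for each $j$, functions $w^j_{n+1},\dots,w^j_{2n+1}$ that separate
$P^j_{n+1},\dots,P^j_{2n+1}$ and have no common zero. For $i = n+1,\dots,2n+1$,
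let $w_i \colon Z \to \R$ be equal to $w^j_i$ on $Z_j \sm Z_{j-1}$. Then $w_i$
is continuous and separates $(A_i \cap Z,B_i \cap Z)$, and these $n+1$ functions
have no common zero. By Lemma~\ref{Lem:extend}, $w_i$ extends to a function
$u_i$ separating $(A_i,B_i)$. A common zero of $u_1,\dots,u_{2n+1}$ would lie
in $Z$ and be a common zero of the $w_i$. Hence there is none, and
$\dim X \le 2n$.
\end{proof}


\section{Complements of countable unions}

We write $H^*$ for \v{C}ech cohomology with coefficients in $\Z/2$, and
$\alpha|Y$ for the restriction of a class to a subspace $Y$. On manifolds and
polyhedra $H^*$ agrees with singular cohomology, and $H^i(Y) = 0$ for
$i > \dim Y$ if $Y$ is metrizable. Here $\dim \es = -1$. Every subset $Y$ of a
metrizable space is taut, so a class that vanishes on $Y$ vanishes on an open
neighborhood of $Y$, see~\cite[Sect.~6.6]{Sp}. We also need Sierpi\'nski's
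theorem~\cite{Sie}: if a continuum is the union of countably many pairwise
disjoint closed sets, then only one of them is non-empty.

The next lemma is a form of the known fact that minimal carriers of cohomology
classes are strong Cantor manifolds; see~\cite{KKTV,KTV} and the work of
Had\v{z}iivanov discussed there. We include a proof.

\begin{Lem} \label{Lem:sum}
Let $q \ge 1$, and let the compact metric space $C$ be the union of countably
many closed sets $F_i$ with $\dim(F_i \cap F_j) \le q-2$ for $i \ne j$.
If $\beta \in H^q(C)$ vanishes on every $F_i$, then $\beta = 0$.
\end{Lem}

\begin{proof}
Suppose that $\beta \ne 0$. By tautness and Zorn's lemma there is a minimal
closed set on which $\beta$ does not vanish. Passing to this set, we assume
that $\beta$ vanishes on every proper closed subset of $C$. Then $C$ has no
isolated points, and no $F_i$ is equal to $C$. By Baire's theorem the interiors
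of the $F_i$ have dense union, so at least two of them are non-empty. Thus there
are indices $a \ne b$ and disjoint closed sets $A \sub F_a$ and $B \sub F_b$
with non-empty interiors in $C$.

The proper closed subsets $P := C \sm \inr B$ and $Q := C \sm \inr A$ cover $C$.
By the Mayer--Vietoris sequence, $\beta$ is the coboundary of a class
$\gamma \in H^{q-1}(W)$, where $W := P \cap Q$. By the countable sum theorem,
$D := \bigcup_{i \ne j} (F_i \cap F_j)$ has dimension at most $q-2$. Hence
$\gamma$ vanishes on $D \cap W$, and so on a relatively open set $O$ with
$D \cap W \sub O \sub W$.

The traces of the $F_i$ on the compact set $Z := W \sm O$ are pairwise
disjoint. By Sierpi\'nski's theorem, no component of $Z$ meets both $A$ and
$B$. Therefore $Z$ is the union of two disjoint closed sets
$Z_A \supset Z \cap A$ and $Z_B \supset Z \cap B$. Let $u \colon C \to \R$
separate $(A \cup Z_A,B \cup Z_B)$. Then
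\[
\{u \le 0\} \sub P, \qquad \{u \ge 0\} \sub Q, \qquad \{u = 0\} \sub O.
\]
By naturality of the Mayer--Vietoris sequence, $\beta$ is the coboundary of
$\gamma|\{u = 0\}$ for the covering of $C$ by $\{u \le 0\}$ and $\{u \ge 0\}$.
Since $\gamma|O = 0$, we get $\beta = 0$, a contradiction.
\end{proof}

\begin{Pro} \label{Pro:survive}
Let $M$ be a closed manifold, and let $\alpha \in H^k(M)$ and
$\beta \in H^q(M)$ satisfy $\alpha \smile \beta \ne 0$, where $q \ge 1$.
Let $(F_i)$ be a countable family of closed subsets of $M$ such that
\begin{enumerate}
\item[\rm (i)]
$\beta|F_i = 0$ for all $i$, and
\item[\rm (ii)]
$\dim(F_i \cap F_j) \le q-2$ whenever $i \ne j$.
\end{enumerate}
Then $\alpha$ does not vanish on $X := M \sm \bigcup_i F_i$.
\end{Pro}

\begin{proof}
Otherwise $\alpha$ vanishes on an open set $U \supset X$. The compact set
$M \sm U$ is covered by the $F_i$. By Lemma~\ref{Lem:sum}, $\beta$ vanishes on
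it, hence on an open set $V \supset M \sm U$. Then $\alpha \smile \beta$ comes
from $H^{k+q}(M,U \cup V) = 0$.
\end{proof}

The deleted sets will be defined by the following functions. Density refers to
uniform convergence.

\begin{Lem} \label{Lem:generic}
On every closed smooth manifold $M$ there are smooth functions
$f_i \colon M \to \R$, $i \ge 1$, and smooth maps
$g^j = (g^j_1,\dots,g^j_{m_j}) \colon M \to \R^{m_j}$, $j \ge 1$, with these
properties:
\begin{enumerate}
\item[\rm (i)]
For every $i_0$, the $f_i$ with $i \ge i_0$ are dense in $C(M,\R)$.
\item[\rm (ii)]
For all $m \ge 1$ and $j_0$, the $g^j$ with $m_j = m$ and $j \ge j_0$ are dense
in $C(M,\R^m)$.
\item[\rm (iii)]
Any $r$ distinct members of the indexed family of all $f_i$ and $g^j_i$ form a
map $M \to \R^r$ with $0$ as a regular value. In particular, their common zeros
form a submanifold of codimension $r$, which is empty if $r > \dim M$.
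\end{enumerate}
\end{Lem}

\begin{proof}
Start with smooth maps satisfying~(i) and~(ii), and arrange all their components
in one sequence. We modify its terms in turn. Suppose that~(iii) holds for the
first $l-1$ terms. The common zero sets of their subfamilies are finitely many
submanifolds, including $M$ itself. By Sard's theorem, the restrictions of the
$l$th term to these submanifolds have a common regular value in $(0,1/l)$.
After subtracting it from the $l$th term,~(iii) holds for the first $l$ terms.
The perturbations tend to zero, so~(i) and~(ii) persist.
\end{proof}

For a finite set $I$ of positive integers we put
$E_I := \bigcap_{i \in I} \{f_i = 0\}$. Deleting such sets bounds the dimension,
as in the construction of N\"obeling spaces.

\begin{Lem} \label{Lem:nobeling}
Let $k \ge 0$, and let $(f_i)$ satisfy~\ref{Lem:generic}{\rm (i)}.
If $X \sub M$ misses all $E_I$ with $|I| = k+1$, then $\dim X \le k$.
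\end{Lem}

\begin{proof}
As $X$ is separable and metrizable, it suffices to show that $\ind X \le k$.
The sets $X \cap \{f_i < 0\}$ form a base of $X$, and the boundary of such a set
lies in $X \cap \{f_i = 0\}$. For $k = 0$ the latter is empty. For $k \ge 1$ it
satisfies the hypothesis with $k-1$ in place of $k$, once $f_i$ is omitted from
the sequence. The result follows by induction.
\end{proof}

Lower bounds for $\mudim$ will come from the standard nerve argument.

\begin{Lem} \label{Lem:nerve}
For every closed smooth submanifold $Y$ of a euclidean space there is an
$\eps > 0$ with the following property. Let $X$ be metrizable, let
$\pi \colon X \to Y$ be continuous, and let $k \ge 1$. If $X$ has an open
covering with multiplicity at most $k$ whose members $U$ satisfy
$\diam \pi(U) \le \eps$, then $\pi^* \colon H^k(Y) \to H^k(X)$ is zero.
\end{Lem}

\begin{proof}
Choose $\eps$ so that there is a retraction $r$ of the closed
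$\eps$-neighborhood of $Y$ onto $Y$. Let $N$ be the nerve of the covering, and
let $\kappa \colon X \to N$ be given by a locally finite subordinate partition
of unity. Send each vertex $U$ of $N$ to a point of $\pi(U)$, and extend
affinely over the simplices. The resulting map $\sigma$ takes values in the
domain of $r$, and $|\sigma \circ \kappa - \pi| \le \eps$. So $\pi$ is homotopic
to $r \circ \sigma \circ \kappa$. As $\dim N \le k-1$, we have $H^k(N) = 0$.
\end{proof}


\section{Examples}

Throughout this section $k \ge 1$ and $n = \lceil k/2 \rceil$, so that
\begin{equation} \label{eq:codim}
2(n+1) \ge k+2.
\end{equation}
By Theorem~\ref{Thm:katetov}, every metric space of covering dimension $k$
has $d_2 \ge n$.

We begin with the space underlying Theorem~\ref{Thm:gap}. Let
$S^k \sub \R^{k+1}$ be the unit sphere, and put $\Sigma_t := S^k \times \{t\}$.
We say that a compatible metric $\rho$ on $S^k \times \R$ has \emph{flat
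sections} if, for all $1$-Lipschitz functions
$h_1,\dots,h_m \colon (S^k \times \R,\rho) \to \R$ and all $\delta > 0$, there
are arbitrarily large $t > 0$ such that
\[
\diam h_i(\Sigma_t) < \delta \quad \text{and} \quad
\diam h_i(\Sigma_{-t}) < \delta \qquad \text{for $i = 1,\dots,m$.}
\]

\begin{Pro} \label{Pro:cylinder}
There is a set $X \sub S^k \times \R$ such that:
\begin{enumerate}
\item[\rm (i)]
The projection $\pi \colon X \to S^k$ is non-zero on $H^k$, and $\dim X = k$.
\item[\rm (ii)]
$d_3(X,\rho) \le n$ for every compatible metric $\rho$ on $S^k \times \R$ with
flat sections.
\end{enumerate}
\end{Pro}

\begin{proof}
Identify $S^1$ with $\R \cup \{\infty\}$, and apply Lemma~\ref{Lem:generic} to
$M := S^k \times S^1$. Put $F_0 := S^k \times \{\infty\}$. For $j \ge 1$, let
$F_j$ be the compact set of all points of $S^k \times [-j,j]$ at which at least
$n+1$ components of $g^j$ vanish. For $|I| = k+1$ the set $E_I$ is finite.
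Let $X$ be the complement in $M$ of the union of the closed sets
\[
F_j \quad (j \ge 0), \qquad E_I \sm F_0 \quad (|I| = k+1).
\]

The set $F_0$ misses all the others. At a common point of two of the others, at
least $k+2$ of the functions from Lemma~\ref{Lem:generic} would vanish,
by~(\ref{eq:codim}). Since $\dim M = k+1$, the deleted sets are therefore
pairwise disjoint. Let $\alpha \in H^k(M)$ and $\beta \in H^1(M)$ be the
pullbacks of the generators of $H^k(S^k)$ and $H^1(S^1)$. Then
$\alpha \smile \beta \ne 0$. No deleted set projects onto the factor $S^1$, so
$\beta$ vanishes on each of them. Proposition~\ref{Pro:survive} with $q = 1$
gives $\alpha|X \ne 0$. In particular $\dim X \ge k$, and
Lemma~\ref{Lem:nobeling} completes the proof of~(i).

To prove~(ii), let $(A_i,B_i)$, $i = 1,\dots,m$, be pairs in $X$ with
$\rho(A_i,B_i) \ge \delta > 0$. A pair with $A_i = \es$ has the empty partition,
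so we assume that all $A_i$ are non-empty. Define $h_i := \rho(\cdot,A_i)$ on
$S^k \times \R$. As $\rho$ has flat sections, there is a strictly increasing
sequence $(t_l)_{l \in \Z}$, unbounded in both directions, with
$\diam h_i(\Sigma_{t_l}) < \delta$ for all $i$ and $l$. Let $A'_i$ be the union
of $\{h_i = 0\}$ with those spheres $\Sigma_{t_l}$ that meet this set. Let
$B'_i$ be the union of $\{h_i \ge \delta\}$ with the remaining spheres
$\Sigma_{t_l}$. Then $A'_i \supset A_i$ and $B'_i \supset B_i$ are disjoint
closed subsets of $S^k \times \R$.

Fix $l$, and consider the compact set $T_l := S^k \times [t_l,t_{l+1}]$.
By~\ref{Lem:generic}(ii) there is a $j$ with $m_j = m$ and
$T_l \sub S^k \times [-j,j]$ such that, for all $i$,
\[
g^j_i \le -1 \text{ on } A'_i \cap T_l, \qquad
g^j_i \ge 1 \text{ on } B'_i \cap T_l.
\]
On $T_l$ put $u_i := \max\{-1,\min\{1,g^j_i\}\}$. Every sphere $\Sigma_{t_l}$
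lies in $A'_i$ or in $B'_i$, so the definitions on $T_{l-1}$ and $T_l$ agree on
it. Thus $u_i$ is continuous on $S^k \times \R$, and its restriction to $X$
separates $(A_i,B_i)$. Since $X$ misses every $F_j$, at most $n$ of the
functions $u_1,\dots,u_m$ vanish at any point of $X$.
\end{proof}

We use the following theorem of Milman, see~\cite{Mil} or~\cite[Sect.~2]{MS}.
For every integer $r \ge 1$ and every $\delta > 0$ there is an $N$ such that
each $1$-Lipschitz real function on the unit sphere of $\R^N$ has oscillation
less than $\delta$ on the unit sphere of some $r$-dimensional linear subspace.
Passing repeatedly to subspaces, one obtains for any finite set of $1$-Lipschitz
functions on $\ell^2$ a single $r$-dimensional subspace that works for all of
them.

\begin{proof}[Proof of Theorem~\ref{Thm:gap}]
Let $X$ be given by Proposition~\ref{Pro:cylinder}. The map
\[
\iota \colon S^k \times \R \to \R^{k+2}, \qquad
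\iota(x,t) := \frac{(x,t)}{\sqrt{1+t^2}},
\]
is a homeomorphism onto $S^{k+1}$ minus the two poles $p^\pm$. Let $\rho_1$ be
the metric induced by $\iota$. The $\rho_1$-diameter of $\Sigma_t$ tends to zero
as $|t| \to \infty$, so $\rho_1$ has flat sections. By
Propositions~\ref{Pro:nagata} and~\ref{Pro:cylinder},
$\mudim(X,\rho_1) = d_3(X,\rho_1) \le n$. Hence $(X,\rho_1)$ has type
$(n,n,n,k)$.

Let $\cV$ be the space of linear isometric embeddings $\R^{k+1} \to \ell^2$,
with the distance given by the operator norm. There is a path
$(L_t)_{t \ge 0}$ in $\cV$ such that
\begin{equation} \label{eq:speed}
\|L_t - L_{t'}\| \le |t-t'|
\end{equation}
and every tail of the sequence $L_1,L_2,\dots$ is dense in $\cV$. Indeed, $\cV$
has a countable dense subset consisting of maps into the coordinate subspaces
$\R^N \sub \ell^2$, and any two such maps are joined by a smooth path in a
Stiefel manifold. It suffices to visit each of them infinitely often, moving
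with speed at most one and waiting at each visit until an integer time. Define
\[
J \colon S^k \times \R \to E := \R^{k+2} \oplus \C \oplus \ell^2, \qquad
J(x,t) := \bigl(\iota(x,t),\,e^{2\pi i t},\,L_{|t|}x\bigr).
\]
This is a topological embedding into a Hilbert space, because $J$ is continuous
and $\iota$ is an embedding. Let $\rho_2$ be the metric induced by $J$.

We check that $\rho_2$ has flat sections. Let $h_1,\dots,h_m$ be $1$-Lipschitz
for $\rho_2$, and let $\delta > 0$. Write $h_i = \bar h_i \circ J$ with
$1$-Lipschitz functions $\bar h_i \colon E \to \R$. By Milman's theorem there is
an $L \in \cV$ such that each of the $2m$ functions
\[
S^k \to \R, \qquad x \mapsto \bar h_i(p^\pm,1,Lx),
\]
has oscillation less than $\delta/2$. By the choice of the path, there are
arbitrarily large integers $l$ such that, for both signs and all $x \in S^k$,
\[
|J(x,\pm l) - (p^\pm,1,Lx)| \le \delta/4.
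\]
For these $l$ we have $\diam h_i(\Sigma_{\pm l}) < \delta$, as required.
Therefore $d_3(X,\rho_2) \le n$.

It remains to show that $\mudim(X,\rho_2) \ge k$. Otherwise, for every
$s \in (0,1)$, the space $(X,\rho_2)$ has an $s$-bounded open covering with
multiplicity at most $k$. Let $U$ be a non-empty member, and pick
$(x_U,t_U) \in U$. Every $(x,t) \in U$ satisfies
$|e^{2\pi i t} - e^{2\pi i t_U}| \le s$, so $t - t_U$ is within $s/4$ of an
integer. Hence $U$ is the disjoint union of the open sets
\[
U_l := \{(x,t) \in U : |t - t_U - l| < \tfrac12\}, \qquad l \in \Z.
\]
If $(x,t),(x',t') \in U_l$, then $|t-t'| \le s/2$, and~(\ref{eq:speed}) gives
\[
|x-x'| = |L_{|t|}x - L_{|t|}x'|
\le |L_{|t|}x - L_{|t'|}x'| + |t-t'| \le 2s.
\]
So the sets $U_l$, for all $U$ and $l$, form an open covering of $X$ with
multiplicity at most $k$, and their projections to $S^k$ have diameter at most
$2s$. For small $s$, Lemma~\ref{Lem:nerve} now
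contradicts~\ref{Pro:cylinder}(i). Thus $(X,\rho_2)$ has type $(n,n,k,k)$.
\end{proof}

To make $d_2$ small it is enough to delete regular fibers of maps to
$\R^{n+1}$. Such a fiber can be pushed off itself, so it carries no cycle with
non-zero self-intersection. This leads to the last example.

\begin{Pro} \label{Pro:projective}
There is a bounded subset of a euclidean space with type $(n,k,k,k)$.
\end{Pro}

\begin{proof}
Embed $M := \RP^{2k}$ smoothly into a euclidean space, and let $\rho$ be the
induced metric. Apply Lemma~\ref{Lem:generic} to $M$, and let $X$ be the
complement of the union of the sets
\[
F_j := \{g^j = 0\} \quad (m_j = n+1), \qquad E_I \quad (|I| = k+1).
\]
By Lemma~\ref{Lem:nobeling}, $\dim X \le k$. The two sets of a distant pair in
$X$ have disjoint closures in $M$. Hence, by~\ref{Lem:generic}(ii), any $n+1$
distant pairs are separated by the components of some $g^j$ with $m_j = n+1$.
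These have no common zero in $X$, so $d_2(X,\rho) \le n$.

Let $\alpha$ be the non-zero element of $H^k(M)$; then
$\alpha \smile \alpha \ne 0$. We verify the hypotheses of
Proposition~\ref{Pro:survive} with $q = k$ and $\beta = \alpha$.
By~(\ref{eq:codim}) and~\ref{Lem:generic}(iii), the intersection of any two of
the deleted sets has codimension at least $k+2$, hence dimension at most $k-2$.
Moreover $\alpha|E_I = 0$, since $\dim E_I \le k-1$.

Suppose that $\alpha|F_j \ne 0$ for some $j$. Then the manifold $F_j$ carries a
mod~$2$ cycle $z$ representing the generator of $H_k(M;\Z/2)$. As $0$ is a
regular value of $g^j$ and $M$ is compact, $g^j$ is a trivial fibration over a
small ball around $0$. So $z$ is homologous in $M$ to a cycle in a nearby fiber,
which is disjoint from $F_j$. This is impossible, because the generator of
$H_k(\RP^{2k};\Z/2)$ has self-intersection number $1$.

We conclude that $\alpha|X \ne 0$. Lemma~\ref{Lem:nerve}, applied to the
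inclusion of $X$ into $M$, yields $\mudim(X,\rho) \ge k$. Together with
Proposition~\ref{Pro:nagata} this gives
$d_3(X,\rho) = \mudim(X,\rho) = \dim X = k$, and then $d_2(X,\rho) = n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:types}]
The inequalities are necessary by~(\ref{eq:chain}) and
Theorem~\ref{Thm:katetov}, and finite Nagata dimension forces $n_2 = n_3$ by
Proposition~\ref{Pro:nagata}.

Conversely, suppose that $n_1 \le n_2 \le n_3 \le n_4 \le 2n_1$. If $n_1 = 0$,
take a point. Otherwise put $a_i := \lceil n_i/2 \rceil$, and note that
$a_i \le n_1$. The cube $[0,1]^{n_1}$ and the spaces from
Proposition~\ref{Pro:projective} and Theorem~\ref{Thm:gap} provide the types
\[
(n_1,n_1,n_1,n_1), \quad (a_2,n_2,n_2,n_2), \quad
(a_3,a_3,n_3,n_3), \quad (a_4,a_4,a_4,n_4).
\]
All four spaces are isometric to bounded subsets of $\ell^2$. Translate them so
that they have positive distance from each other. The type of their union is the
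componentwise maximum of the four types, namely $(n_1,n_2,n_3,n_4)$. If
$n_2 = n_3$, the third space can be omitted, and the remaining three can be
placed in a common euclidean space.
\end{proof}


\end{document}
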